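\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}[1][Proof]{\par\noindent{\sc #1. }}{\hfill\rule{2.5mm}{3mm}\par\medskip}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\bf\large A SHORT DETERMINATION OF THE INTERSECTION DENSITIES\\
IN DEGREES $p^k$ AND $2p$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A set of permutations is {\em intersecting} if any two of its members agree
at some point. The {\em intersection density} of a transitive group is the
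largest size of an intersecting subset divided by the order of a point
stabilizer. Hujdurovi\'c, Kutnar, Maru\v si\v c and Miklavi\v c showed that it
is $1$ in prime power degree and $1$ or $2$ in degree twice a prime, and they
listed the groups of density $2$. We give a short proof of these results which
does not use the Erd\H os--Ko--Rado theorem for doubly transitive groups.
It also covers the quasiprimitive imprimitive groups, which their argument omits.
\end{abstract}

\begin{quotation}
\noindent{\em Math. Subj. Class.:} 05C25, 20B25.
\end{quotation}

\section{Introductory remarks}

Let $G$ be a transitive permutation group on a finite set $V$. Call
$\F\subseteq G$ {\em intersecting} if for all $f,g\in\F$ there is a point $v$
with $f(v)=g(v)$. Equivalently, $f^{-1}g$ is never a {\em derangement}, an
element without fixed points. The {\em intersection density} of $G$,
introduced in \cite{LSP}, is
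$$
\rho(G)=\max\{|\F|/|G_v| \colon \F\subseteq G \text{ is intersecting}\}.
$$
Taking $\F=G_v$ shows that $\rho(G)\ge1$.

Meagher, Razafimahatratra and Spiga \cite{MRS} conjectured that the largest
density is $1$ in prime power degree and $2$ in degree $2p$, where $p$ is an
odd prime. Razafimahatratra \cite{R} proved the second statement and asked
whether the density in degree $2p$ is always an integer. The following two
theorems of Hujdurovi\'c, Kutnar, Maru\v si\v c and Miklavi\v c \cite{HKMM}
settle what remained. The first was obtained independently in \cite{LSP}.

\begin{theorem}\label{the:pk}
Every transitive group of prime power degree has intersection density $1$.
\end{theorem}

\begin{theorem}\label{the:2p}
If $p$ is a prime and $G$ is transitive on a set $V$ of size $2p$, then
$\rho(G)\in\{1,2\}$. The value $2$ occurs exactly when $p$ is odd and, for a
suitable labelling of $V$, one of the following holds.
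\begin{enumerate}[(i)]
\itemsep=0pt
\item $V=\{x_i,y_i\colon i\in\ZZ_p\}$ and $G=K\rtimes\langle\pi\rangle$, where
$\pi=(x_0\,\ldots\,x_{p-1})(y_0\,\ldots\,y_{p-1})$ and
$1\ne K\le\langle (x_i\ y_i)\colon i\in\ZZ_p\rangle\cap\Alt(V)$.
\item $G$ is $A_5$ in its action on the ten pairs from a $5$-element set.
\end{enumerate}
\end{theorem}

The conditions that $p$ is odd and $K\ne1$ are implicit in \cite{HKMM}.

Our purpose is to simplify the proof of Theorem~\ref{the:2p}. We keep two ideas
from \cite{HKMM}: the use of a semiregular subgroup $P$ of order $p$, and the
passage to a Sylow normalizer in the action on blocks. An element interchanging
the two orbits of $P$ forces density $1$ (Lemma~\ref{lem:swap}). This
observation, made for $S_5$ in \cite{HKMM}, replaces the quotient lemma
\cite[Lemma~3.1]{HKMM}. The long central argument \cite[Lemma~4.2]{HKMM} is
replaced by one paragraph of coset counting in Lemma~\ref{lem:kernel}; a
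related count for degree $3p$ appears in \cite{MR}. If one quotes, as
\cite{HKMM} does, the list of primitive groups of degree $2p$ and the theorem of
Meagher, Spiga and Tiep \cite{MST} that doubly transitive groups have density
$1$, these two elementary lemmas already handle every case treated there.

We add one character inequality (Lemma~\ref{lem:char}), for two reasons.
First, it makes \cite{MST} unnecessary. Second, a further case has to be dealt
with. Proposition~4.5 of \cite{HKMM} (we refer throughout to the arXiv version)
implies that a transitive group of degree $2p$ with blocks of size $2$ but none
of size $p$ acts unfaithfully on its blocks. The simple group $\PSL_3(2)$,
acting on the $14$ cosets of $A_4$, is a counterexample. The inequality shows
that all such groups have density $1$, so the theorem is unaffected. The
corresponding case for a product of two odd primes is studied in \cite{BMR}.

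Like the original proof, ours depends on the classification of finite simple
groups. It enters only through the lists in Proposition~\ref{pro:lists}.
No result on intersection densities is assumed.

\section{Preliminaries}

\subsection{Intersecting sets}

The following standard averaging argument includes the clique--coclique bound
\cite{GM} and \cite[Lemma~6.5]{MRS}.

\begin{proposition}\label{pro:average}
Let $G$ be transitive on $V$, and let $X\subseteq G$ be a nonempty set whose
intersecting subsets have size at most $c$. Then $\rho(G)\le c|V|/|X|$.
In particular, $\rho(G)\le\rho(H)$ for every transitive subgroup $H$.
\end{proposition}

\begin{proof}
If $\F$ is intersecting then so is each $g\F$, whence
$|\F||X|=\sum_{g\in G}|g\F\cap X|\le c|G|$. For the last assertion take
$X=H$ and $c=\rho(H)|H|/|V|$.
\end{proof}

\subsection{Primitive groups of degrees $2p$ and $p$}

Part (a) below comes from \cite{LS}. Part (b) combines Burnside's theorem on
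groups of prime degree with \cite[Theorem~1]{Gur}.

\begin{proposition}\label{pro:lists}
Let $p$ be an odd prime.
\begin{enumerate}[(a)]
\itemsep=0pt
\item A primitive group of degree $2p$ is $A_5$ or $S_5$ acting on pairs, or
it contains $A_{2p}$, $\PSL_2(2p-1)$ or $M_{22}$ in its natural action.
\item A transitive group of degree $p$ has a transitive simple normal
subgroup $T$. Either $|T|=p$, or $T$ and its point stabilizer form one of the
pairs
$$(A_p,A_{p-1}),\quad(\PSL_2(11),A_5),\quad(M_{11},M_{10}),\quad(M_{23},M_{22}),$$
or $T=\PSL_n(q)$ acts on the $p=(q^n-1)/(q-1)$ one-dimensional subspaces or
hyperplanes of $\FF_q^n$.
\end{enumerate}
\end{proposition}

\subsection{Characters of general linear groups}

We need the following part of the classical character theory of $\GL_n(q)$,
due to Steinberg \cite{St} and Green \cite{Gr}; see also
\cite[Chapter~IV]{Mac}. For partitions $\mu,\nu$ of $n$, write $\zeta^\mu(\nu)$
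for the value at cycle type $\nu$ of the irreducible character of $S_n$
labelled by $\mu$.

\begin{proposition}\label{pro:green}
For $n$ prime, each irreducible character of $\GL_n(q)$ is of one of three
kinds.
\begin{enumerate}[(a)]
\itemsep=0pt
\item It is induced from the stabilizer of a nonzero proper subspace.
\item It is cuspidal. Then it vanishes at every element whose characteristic
polynomial has two distinct irreducible factors.
\item It is a linear character times a unipotent character $\chi^\mu$,
$\mu\vdash n$. If the characteristic polynomial of $g$ is squarefree and the
degrees of its irreducible factors form the partition $\nu$, then
$\chi^\mu(g)=\zeta^\mu(\nu)$.
\end{enumerate}
\end{proposition}

Indeed, in Green's classification a character not of kind (a) is built from
$n/e$ copies of a single cuspidal character of $\GL_e(q)$. Since $n$ is prime,
$e=n$ or $e=1$.

\section{Groups of prime power degree}

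That transitive $p$-groups have density $1$ is a case of a theorem on nilpotent
groups \cite[Theorem~1]{BM}. We include a direct argument.

\medskip
\begin{proof}[Proof of Theorem~\ref{the:pk}]
Let $G$ have degree $p^k$, and let $Q$ be a Sylow $p$-subgroup. As $p^k$
divides $|G:Q_v|$, it divides $|Q:Q_v|$, so $Q$ is transitive. By
Proposition~\ref{pro:average} it suffices to prove the following for $N=Q$:
{\em if $N\trianglelefteq Q$, an intersecting subset $\F$ of a coset of $N$
has size at most $|N_v|$.}

We use induction on $|N|$, the case $N=1$ being clear. Choose
$M\trianglelefteq Q$ of index $p$ in $N$. If $|N_v|=p|M_v|$, apply the
induction hypothesis to each of the $p$ cosets of $M$ in the given coset.
Otherwise $N_v=M_v$, and by conjugation this holds at every point. Then
$N\setminus M$ consists of derangements, so $\F$ lies in a single coset of $M$
and $|\F|\le|M_v|$.
\end{proof}

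\section{Groups of degree $2p$}

In the lemmas of this section $p$ is an odd prime and $G$ is transitive on a
set $V$ of size $2p$.

We first recall why $G$ contains a product of two disjoint $p$-cycles
\cite{M81}. A Sylow $p$-subgroup fixes no point, since $p$ divides $|G:G_v|$.
It therefore has two orbits $O,O'$ of length $p$. Its kernels on $O$ and $O'$
are proper subgroups, so some element $\pi$ lies in neither, and $\pi$ is a
$p$-cycle on both. Fix any such product $\pi$ of two $p$-cycles and put
$P=\langle\pi\rangle$. Its orbits are denoted by $O$ and $O'$.

\begin{lemma}\label{lem:swap}
We have $\rho(G)\le2$. If some $g\in G$ interchanges $O$ and $O'$, then
$\rho(G)=1$. Such an element exists whenever $G$ has blocks of size $p$.
\end{lemma}

\begin{proof}
No two distinct elements of $P$ agree at a point, and the same holds for
$P\cup gP$ if $g$ interchanges $O$ and $O'$. Apply
Proposition~\ref{pro:average} with $c=1$. If there are two blocks of size $p$,
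the group $P$ of odd order preserves both. They are then $O$ and $O'$, and
transitivity provides $g$.
\end{proof}

\begin{lemma}\label{lem:kernel}
Suppose that $G$ has a system of blocks of size $2$, and that the kernel $K$ of
its action on them is nontrivial. Then $\rho(G)=2$ if $G=KP$ and
$K\le\Alt(V)$, and $\rho(G)=1$ otherwise.
\end{lemma}

\begin{proof}
Having odd order and no fixed point, $\pi$ fixes no block. So we can label the
blocks $\{x_i,y_i\}$, $i\in\ZZ_p$, in such a way that
$\pi=(x_0\,\ldots\,x_{p-1})(y_0\,\ldots\,y_{p-1})$. Each element of $K$ is a
product of some of the transpositions $(x_i\ y_i)$. Since $1\ne K\trianglelefteq G$,
each block is flipped by exactly half of the elements of $K$. In particular
$KP$ is transitive.

Suppose that $G=KP$. If $k\in K$ is odd, then $\prod_{j\in\ZZ_p}\pi^jk\pi^{-j}$
flips every block, and $\rho(G)=1$ by Lemma~\ref{lem:swap}. If $K\le\Alt(V)$,
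no element of $K$ flips all $p$ blocks. Thus $K$ is intersecting, of size
$|G|/p=2|G_v|$, and $\rho(G)=2$.

Suppose that $G\ne KP$, and let bars denote the action on the set $\ZZ_p$ of
blocks. The normalizer $\overline N$ in $\overline G$ of the Sylow subgroup
$\overline P$ consists of affine maps. Write $|\overline N|=pd$. If $d=1$, then
$\overline G$ has $|\overline G|/p$ Sylow $p$-subgroups, so only
$|\overline G|/p$ of its elements are not $p$-cycles. These elements make up
every point stabilizer, which is therefore trivial, contrary to
$\overline G\ne\overline P$. Hence $d\ge2$. The preimage $N$ of $\overline N$ is
transitive, with $|N_v|=d|K|/2$, and it suffices to show that $\rho(N)=1$.

Let $\F\subseteq N$ be intersecting. Its image meets each coset of
$\overline P$ at most once, so $\F$ meets at most $d$ cosets of $K$. If it meets
only one, then $|\F|\le|K|\le|N_v|$. Otherwise, given $f\in\F$, choose
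$g\in\F\setminus fK$. The distinct affine maps $\overline f$ and $\overline g$
agree at exactly one block. Every element of $\F\cap fK$ must agree with $g$ on
that block, and only half of the elements of $fK$ do so. Hence
$|\F|\le d|K|/2=|N_v|$.
\end{proof}

The next lemma is a form of the Delsarte--Hoffman bound (see \cite{GM}). For a
character $\chi$ of $G$, let
$$m(\chi)=\frac1p\sum_{g\in P}\chi(g).$$
This is the dimension of the space fixed by $P$, and so a nonnegative integer.

\begin{lemma}\label{lem:char}
Suppose that $G$ contains a derangement $s$ such that
\begin{equation}\label{eq:crit}
m(\chi)+\re\chi(s)\ge0
\end{equation}
for every irreducible character $\chi$. Then $\rho(G)=1$.
\end{lemma}

\begin{proof}
Let $\F\ne\emptyset$ be intersecting and put
$a_\chi=\sum_{f,f'\in\F}\chi(f^{-1}f')$. Then $a_\chi=\mathrm{tr}(A^*A)\ge0$,
where $A$ is the sum over $\F$ of a unitary representation affording $\chi$.
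By column orthogonality, $\sum_\chi a_\chi\overline{\chi(g)}$ equals $|G||\F|$
if $g=1$, and vanishes if $g$ is a derangement. Average this over $g\in P$ and
add the real part of the case $g=s$. Discarding the nontrivial characters by
\eqref{eq:crit}, we obtain
$$
\frac{|G||\F|}{p}=\sum_\chi a_\chi\bigl(m(\chi)+\re\chi(s)\bigr)\ge2|\F|^2 .
$$
Hence $|\F|\le|G|/(2p)=|G_v|$.
\end{proof}

\begin{example}\label{ex:table}
{\rm
The four transitive groups below have density $1$. For the first two take
$s=\pi$. For the last two take $s$ of order $4$ and $8$, respectively; the point
stabilizers have no element of that order, so $s$ is a derangement. The table
includes every irreducible character with $\re\chi(s)<0$, as read from
\cite[\S38]{Do} and \cite{Atlas}, and \eqref{eq:crit} holds in each row. Here
$\omega$ denotes a primitive $p$th root of unity.
$$
\begin{array}{l|c|c|c|c}
\text{group and action}&p&\chi(1)&\chi(s)&m(\chi)\\ \hline
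\PSL_2(q),\text{ natural}&(q+1)/2&q&-1&1\\
&&q-1&-\omega-\omega^{-1}&2\\ \hline
M_{22},\text{ natural}&11&21&-1&1\\
&&280&(-1\pm\sqrt{-11})/2&25\\ \hline
\PSL_3(2)\text{ on the cosets of }A_4&7&7&-1&1\\ \hline
M_{11}\text{ on the cosets of }A_6&11&11&-1&1\\
&&45&-1&5
\end{array}
$$
}
\end{example}

The last lemma concerns the groups omitted in \cite{HKMM}.

\begin{lemma}\label{lem:faithful}
If $G$ acts faithfully on a system of blocks of size $2$, then $\rho(G)=1$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{pro:lists}(b) to the action on blocks. The orbits of the
normal subgroup $T$ on $V$ have length $p$ or $2p$. In the first case they are
blocks for $G$ and Lemma~\ref{lem:swap} applies. In the second we may assume that
$G=T$, by Proposition~\ref{pro:average}. Now $G_v$ has index $2$ in a block
stabilizer $H$. This leaves only $M_{11}$, with $G_v=A_6$, and $\PSL_n(q)$. In
view of Example~\ref{ex:table}, which also covers $\PSL_3(2)$ with $H=S_4$, we may
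assume that $G=\PSL_n(q)$ and $(n,q)\ne(3,2)$.

As $p=(q^n-1)/(q-1)$ is prime, so is $n$. Also $n\nmid q-1$, since otherwise
$n\mid p$. Thus $G=\SL_n(q)$, and $\GL_n(q)$ is the direct product of $G$ and the
scalars. Up to an automorphism of $G$, the blocks correspond to the $1$-spaces.
The abelianization of $H\cong\FF_q^{n-1}\rtimes\GL_{n-1}(q)$ is $\FF_q^\times$,
given by the eigenvalue on the $1$-space fixed by $H$. Hence $q$ is odd, so $n$
is odd, and $G_v$ consists of the elements of $H$ for which this eigenvalue is
a square.

Let $C\in\GL_{n-1}(q)$ be multiplication by a generator of
$\FF_{q^{n-1}}^\times$, and put $s=\mathrm{diag}(\det C^{-1},C)$. The
characteristic polynomial of $s$ has irreducible factors of degrees $1$ and
$n-1\ge2$. So its only nonzero proper invariant subspaces are one $1$-space and
one hyperplane. As $\det C$ is a nonsquare, $s$ flips the only block that it
fixes, and is a derangement. On the other hand, $P$ is transitive on the
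$1$-spaces, so its nonidentity elements act irreducibly on $\FF_q^n$.

Every irreducible character $\chi$ of $G$ extends to $\GL_n(q)$. We check
\eqref{eq:crit} for the three kinds in Proposition~\ref{pro:green}.

(a) Let $\chi$ be induced from a character $\psi$ of the stabilizer of a
$k$-space, $0<k<n$. Since $P$ permutes the $k$-spaces semiregularly,
$m(\chi)=\chi(1)/p\ge\psi(1)$. Since $s$ fixes at most one of them,
$|\chi(s)|\le\psi(1)$.

(b) If $\chi$ is cuspidal, then $\chi(s)=0$.

(c) Linear characters are trivial on $G$, so let $\chi=\chi^\mu$. Then
$\chi(s)=\zeta^\mu(n-1,1)$, and $\chi$ takes the value $\zeta^\mu(n)$ on
$P\setminus\{1\}$. By the Murnaghan--Nakayama rule $\chi(s)\in\{0,\pm1\}$, and
$\chi(s)=0$ if $\mu$ is a hook other than $(n)$ and $(1^n)$. For the remaining
$\mu$ we have $\zeta^\mu(n)\ge0$: it is $0$ if $\mu$ is not a hook, and $1$ for
$(n)$ and $(1^n)$ because $n$ is odd. For these $\mu$ the integer $m(\chi)$ is
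therefore positive.

Lemma~\ref{lem:char} now gives $\rho(G)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:2p}]
For $p=2$ we have $\rho(G)=1$ by Theorem~\ref{the:pk}, so let $p$ be odd.

An imprimitive group has blocks of size $p$ or $2$. By Lemmas~\ref{lem:swap},
\ref{lem:kernel} and~\ref{lem:faithful} its density is $1$, unless it is as in
(i), in which case Lemma~\ref{lem:kernel} gives density $2$.

For primitive groups use Propositions~\ref{pro:lists}(a) and~\ref{pro:average}.
The groups $\PSL_2(2p-1)$ and $M_{22}$ have density $1$ by
Example~\ref{ex:table}. So does $A_{2p}$, which contains an element
interchanging $O$ and $O'$. For $S_5$ acting on the pairs from $\ZZ_5$, take
$\pi\colon x\mapsto x+1$. Its orbits consist of the pairs with difference $\pm1$
and of those with difference $\pm2$. The map $x\mapsto2x$ interchanges them, so
the density is again $1$. Finally, every element of $A_4\le A_5$ fixes a pair.
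Thus $A_4$ is an intersecting set of size $12=2|G_v|$ in $G=A_5$, and
$\rho(G)=2$ by Lemma~\ref{lem:swap}.
\end{proof}

\end{document}
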